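\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bfin}{b_{\mathrm{fin}}}

\title{Borsuk's conjecture for sets with independent diameters\\
and the dimension of a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

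\begin{abstract}
Let $X\subset\R^n$ be compact. Call a diameter of $X$ \emph{essential} at
its endpoint $x$ if it spans an extreme ray of the cone generated by all
diameters at $x$. We prove that a semialgebraic set $X$ can be partitioned
into $n+1$ sets of smaller diameter whenever
\[
 \dim\{x\in X:\ \text{at least $j$ diameters are essential at $x$}\}\le n-j
 \qquad\text{for every } j\ge4 .
\]
This condition holds if the essential diameters at each point are linearly
independent. Hence Borsuk's conjecture is true, in every dimension, for
semialgebraic convex bodies whose normal cones have dimension at most two,
and for semialgebraic bodies of constant width with simplicial normal cones.
The criterion also applies to arbitrary compact sets in which the angles
between essential diameters are bounded away from zero. In this form it
contains Hadwiger's theorem on smooth bodies.

We also show that every semialgebraic counterexample in $\R^n$ contains a
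counterexample of dimension at most $n-3$ that needs equally many parts. For
semialgebraic sets in $\R^4$ this reduces Borsuk's problem to finite unions
of arcs and points. The four-dimensional problem itself is not settled here.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 52C17; Secondary 52A20, 14P10, 05C15.

\noindent\textbf{Keywords.} Borsuk's problem, diameter graph, normal cone,
body of constant width, semialgebraic set, greedy colouring.

\section{Introduction}\label{sec:intro}

The \emph{Borsuk number} $b(X)$ of a bounded set $X\subset\R^n$ with more
than one point is the minimum number of parts in a partition of $X$ into
sets of smaller diameter. Its largest value in $\R^n$ is denoted by $b(n)$,
and its largest value on finite subsets of $\R^n$ by $\bfin(n)$. It is
enough to consider compact sets of diameter one. We assume throughout that
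$n\ge2$, and we call $X$ a \emph{counterexample} if $b(X)>n+1$.

\subsection{Background}

Borsuk~\cite{Borsuk} raised the question whether counterexamples exist in
1933. There are none for $n\le3$~\cite{Borsuk,Eggleston}, and for finite
sets in $\R^3$ Heppes and R\'ev\'esz (1956)~\cite{HR} gave a combinatorial
proof of this. The first counterexamples are due to Kahn and Kalai
(1993)~\cite{KK}. Finite counterexamples have since been found in dimension
$63$~\cite{Grinsztajn}. In September 2026 OpenAI~\cite{OpenAI} showed that
the rank-one orthogonal projectors on $\R^4$, which form a three-dimensional
algebraic set, are a counterexample in $\R^9$. Glazyrin~\cite{Glazyrin}
studied its complex and quaternionic analogues. Whether $\bfin(n)=b(n)$ for
all $n$ is an open question of Kalai~\cite[Problem~2.2]{Kalai}.

The first undecided dimension is four. During 2026 the upper bound for
$b(4)$ fell to $8$~\cite{TV}, to $7$~\cite{ABPR}, and then to $6$, in
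independent work of Tolmachev~\cite{Tolmachev} and Chalmers~\cite{Chalmers}.
The proofs in~\cite{TV,ABPR,Tolmachev} place the set in a larger body and
divide that body with the help of a computer.

The conjectured bound $n+1$ is known in all dimensions for some special
classes of sets. Hadwiger (1945--46)~\cite{Hadwiger} proved it for smooth
convex bodies. Boltyanski allowed up to $n$ singular boundary points
(see~\cite{BMS}), and Dekster (1993)~\cite{Dekster} treated bodies with a
belt of regular points. These results limit the number or the position of
the singular points. Our results limit the \emph{type} of the
singularities, which may lie anywhere on the boundary.

\subsection{Main results}

Let $X\subset\R^n$ be compact with $\diam X=1$. The \emph{partners} of a
point $x\in X$ are the elements of
\[
 D(x)=\{y\in X:\ |x-y|=1\}.
\]
A partner $y$, and the diameter $x-y$, are \emph{essential at $x$} if $x-y$
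is not a nonnegative linear combination of vectors $x-y'$ with
$y'\in D(x)\setminus\{y\}$. Let $E_j=E_j(X)$ be the set of points with at
least $j$ essential partners. Let $S(X)$ be the set of points at which the
essential diameters are linearly dependent.

We say that $X$ has \emph{separated diameters} if there is $\delta>0$ such
that any two distinct essential partners of the same point are at distance
at least $\delta$. As usual, a set is \emph{semialgebraic} if it is a finite
Boolean combination of sets defined by polynomial inequalities. An
inequality $\dim A\le t$ with $t<0$ means that $A$ is empty.

\begin{mainthm}[a criterion]\label{thm:criterion}
Let $X\subset\R^n$ be a compact set of diameter one that is semialgebraic or
has separated diameters, and let $k\ge0$ be an integer. If
\begin{equation}\label{eq:criterion}
 \dim E_j\le n+k-j\qquad\text{for every } j\ge4,
\end{equation}
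then $b(X)\le n+1+k$. If $S(X)=\varnothing$, then~\eqref{eq:criterion} holds
with $k=0$, and so $b(X)\le n+1$.
\end{mainthm}

\begin{mainthm}[cases of the conjecture]\label{thm:cases}
Let $X\subset\R^n$ be a compact set of diameter one that is semialgebraic or
has separated diameters. Then $b(X)\le n+1$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item no point of $X$ has more than three essential partners;
\item $X$ is a convex body whose normal cones have dimension at most two,
for instance the intersection of two smooth convex bodies;
\item $X$ is a body of constant width, and each of its normal cones is
generated by linearly independent vectors.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[dimension of a counterexample]\label{thm:reduction}
Let $X\subset\R^n$ be a compact semialgebraic set of diameter one with
$b(X)>n+1$. Then $X$ has a compact semialgebraic subset $Y$ of diameter one
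such that
\[
 b(Y)=b(X)\qquad\text{and}\qquad \dim Y\le\dim S(X)\le n-3 .
\]
In particular, if $S(X)$ is finite, then $Y$ is finite and
$b(X)\le\bfin(n)$.
\end{mainthm}

The ball shows that $n+1$ cannot be lowered in Theorem~\ref{thm:cases}. A
point of a smooth convex body has at most one partner, so such a body has
separated diameters and Hadwiger's theorem is a special case.

For $n=3$, Theorem~\ref{thm:reduction} deduces the semialgebraic case of the
conjecture from the finite case~\cite{HR}. For $n=4$ it shows that if the
conjecture holds for finite unions of semialgebraic arcs and points, then it
holds for all semialgebraic sets. Its last assertion is a partial positive
answer to Kalai's question. These results stop short of deciding whether
$b(4)=5$, and they do not change the known numerical bounds for $b(n)$.

\subsection{Methods}

We regard a partition as a colouring of the graph that joins partners. A
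finite graph of maximum degree $\Delta$ can be coloured greedily with
$\Delta+1$ colours. For an infinite set the colour classes must be closed,
so a point on a boundary between classes carries several colours. We keep
these boundaries in general position with respect to the diameters. Then a
point that has $j$ partners and moves in a set of dimension $d$ sees at most
$j+d$ colours, and the greedy procedure succeeds with $j+d+1$ colours
(Proposition~\ref{prop:extension}).

Convexity enters twice. First, $j$ independent diameters confine their
common endpoint to a set of dimension at most $n-j$. This gives $j+d\le n$
and explains why exactly $n+1$ colours suffice. Second, an inessential
partner lies on only one diameter. Such points can be coloured last, which
lets us handle points with infinitely many partners.

The first of these facts is a form of the theorem of Anderson and
Klee~\cite{AK} on singular points of convex bodies. The count $j+d+1$ has a
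combinatorial relative in the theorem of \v{C}uki\'c and Kozlov~\cite{CK}
that the complex of $m$-colourings of a finite graph of maximum degree
$\Delta$ is $(m-\Delta-2)$-connected; we do not use that theorem. Choosing
boundaries in general position is a standard device of dimension theory.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the facts on dimension that we need and
proves the two geometric lemmas. Section~\ref{sec:extension} contains the
colouring argument. Theorem~\ref{thm:reduction} is proved in
Section~\ref{sec:reduction}, and Theorems~\ref{thm:criterion}
and~\ref{thm:cases} in Section~\ref{sec:criterion}.
Section~\ref{sec:remarks} discusses the limits of the method.

\section{Notation and common facts}\label{sec:prelim}

For a compact set $Y$ with $\diam Y\le1$, let $\chi(Y)$ be the least number
of closed sets of diameter less than one that cover $Y$; in particular
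$\chi(\varnothing)=0$. If $\diam Y=1$, then $\chi(Y)=b(Y)$. By compactness,
a closed subset of $Y$ has diameter less than one exactly when it contains
no two points at distance one.

\subsection{Dimension}

By $\dim$ we mean topological dimension, with $\dim\varnothing=-1$. It is
monotone under inclusion. By the sum theorem~\cite[Chapter~III]{HW}, a
countable union of $\sigma$-compact sets of dimension at most $d$ has
dimension at most $d$.

For semialgebraic sets $\dim$ agrees with the usual semialgebraic dimension,
and we use the following standard facts~\cite[Chapters~2 and~9]{BCR}.
\begin{enumerate}[label=(S\arabic*)]
\item Sets defined from semialgebraic sets by first-order formulas are
semialgebraic. Semialgebraic sets of dimension zero are finite.
\item If $A$ is semialgebraic and nonempty, then $\dim\overline A=\dim A$
and $\dim(\overline A\setminus A)<\dim A$.
\item If $f$ is a semialgebraic map on $A$, then $\dim f(A)\le\dim A$, with
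equality if the fibres of $f$ are finite.
\item If $f$ is a semialgebraic real function on $A\ne\varnothing$, then
$\dim f^{-1}(t)<\dim A$ for all but finitely many $t$.
\end{enumerate}
For general compact sets, (S4) is replaced by the following classical
statement. Open sets and boundaries are always taken relative to $X$.

\begin{lemma}\label{lem:separation}
Let $X\subset\R^n$ be compact, and let $T_1,\dots,T_l\subset X$ be nonempty
and $\sigma$-compact. If $A\subset O\subset X$ with $A$ compact and $O$
open, then there is an open set $U$ such that
$A\subset U\subset\overline U\subset O$ and
$\dim(T_i\cap\partial U)<\dim T_i$ for all $i$.
\end{lemma}

\begin{proof}
A separable metric space of dimension $d\ge1$ has a countable base whose
boundaries have dimension at most $d-1$. The union of these boundaries is an
$F_\sigma$ set of dimension at most $d-1$, and its complement has dimension
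at most zero. Repeating this, we find a $\sigma$-compact set
$N_i\subset T_i$ with $\dim N_i\le0$ such that $T_i\setminus N_i$ is a union
of $\dim T_i$ sets of dimension at most zero. Hence
$\dim(T_i\setminus N_i)<\dim T_i$ by~\cite[Chapter~III]{HW}.

The set $N=\bigcup_iN_i$ has dimension at most zero. Therefore every point
of $X$ has arbitrarily small open neighbourhoods whose boundaries miss
$N$~\cite[Chapter~II]{HW}. Cover $A$ by finitely many such neighbourhoods
with closures in $O$, and let $U$ be their union.
\end{proof}

\subsection{Two geometric lemmas}

In this subsection $X\subset\R^n$ is compact and $\diam X=1$. If
$x,z\in X$, $y\in D(x)$ and $u=x-y$, then
\begin{equation}\label{eq:normal}
 |z-x|^2+2\ip{z-x}{u}=|z-y|^2-1\le0 .
\end{equation}
Taking $z\in D(x)$, we see that any two diameters at $x$ have inner product
at least $1/2$. They form a compact set, so the convex cone $C(x)$ that they
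generate is closed and contains no line. Its extreme rays are exactly the
rays of the essential diameters, and they generate $C(x)$. In particular, a
point with at least two partners has at least two essential partners.

\begin{lemma}[inessential partners]\label{lem:leaf}
If $y\in D(x)$ is not essential at $x$, then $D(y)=\{x\}$.
\end{lemma}

\begin{proof}
Write $u=x-y=\sum_i\lambda_iu_i$, where $\lambda_i\ge0$ and the $u_i$ are
diameters at $x$ different from $u$. Then
$1=\sum_i\lambda_i\ip{u_i}{u}<\sum_i\lambda_i$. Let $z\in X\setminus\{x\}$.
Applying~\eqref{eq:normal} to each $u_i$, we obtain
\[
 |z-y|^2-1=|z-x|^2+2\sum_i\lambda_i\ip{z-x}{u_i}
 \le\Bigl(1-\sum_i\lambda_i\Bigr)|z-x|^2<0 . \qedhere
\]
\end{proof}

\begin{lemma}[independent diameters]\label{lem:rank}
For $r\ge1$ the set $R_r=\{x\in X:\dim C(x)\ge r\}$ has dimension at most
$n-r$. Moreover, $E_j\subset R_j$ for $j=1,2,3$, and $S(X)\subset E_4$.
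\end{lemma}

\begin{proof}
Let $a=(a_1,\dots,a_r)$ be linearly independent vectors with span $V_a$.
Choose $\varepsilon_a>0$ so that every nonzero $v\in V_a$ satisfies
$\max_i|\ip{a_i}{v}|>\varepsilon_a|v|$. Let $P_a$ be the set of points
$x\in X$ at which there are diameters $u_1,\dots,u_r$ with
$|u_i-a_i|\le\varepsilon_a$. This set is compact.

Let $x,x'\in P_a$, with corresponding diameters $u_i$ and $u_i'$.
By~\eqref{eq:normal},
\[
 \ip{u_i}{x'-x}\le0\le\ip{u_i'}{x'-x},
 \qquad\text{and hence}\qquad
 |\ip{a_i}{x'-x}|\le\varepsilon_a|x'-x|
\]
for every $i$. Thus $x'-x\in V_a$ only if $x'=x$. The orthogonal projection
onto $V_a^\perp$ therefore embeds $P_a$ in $\R^{n-r}$, and
$\dim P_a\le n-r$. Countably many of the open sets
$\{(u_i):|u_i-a_i|<\varepsilon_a\text{ for all }i\}$ cover the space of
independent $r$-tuples. The corresponding sets $P_a$ cover $R_r$, and the
sum theorem gives the first assertion.

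Two distinct diameters at $x$ are independent, because their inner product
is positive. If three distinct diameters at $x$ lie in a plane, then they
lie in an angle of at most $60^\circ$, and the middle one is not essential.
So any three or fewer essential diameters at a point are independent. This
proves the remaining assertions.
\end{proof}

\section{Greedy colouring in general position}\label{sec:extension}

Throughout this section $X\subset\R^n$ is compact, $\diam X\le1$, and
$F\subset X$ is closed. Partners are still points at distance one. Here we
count all partners, essential or not, and put
\[
 X_j=\{x\in X\setminus F:\ |D(x)|\ge j\}\qquad(j\ge1).
\]

\begin{proposition}[extension]\label{prop:extension}
Let $m\ge n+1$ and $\chi(F)\le m$. Then $\chi(X)\le m$ in each of the
following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ and $F$ are semialgebraic, and $\dim X_j\le m-1-j$ for all
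$j\ge1$;
\item for some $\delta>0$ any two distinct partners of the same point are at
distance at least $\delta$, and $\dim X_j\le m-1-j$ for all $j\ge1$;
\item $X_2=\varnothing$.
\end{enumerate}
\end{proposition}

We may assume that $\diam X=1$. In all three cases $X_m=\varnothing$, so
every point outside $F$ has fewer than $m$ partners.

\subsection{Walls}

For $Z\subset X\setminus F$ put $D(Z)=\bigcup_{x\in Z}D(x)$. We write
$\nu(Z)=\dim Z$ in cases (a) and (b), and $\nu(Z)=\dim D(Z)$ in case (c).

\begin{definition}\label{def:general}
Let $W_1,\dots,W_q$ be closed subsets of $X$, called \emph{walls}. In case
(a) we require them to be semialgebraic. For $j\ge1$ and $s\ge0$ put
\[
 Z_{j,s}=\{x\in X_j:\ D(x)\cap W_i\ne\varnothing
 \text{ for at least $s$ indices $i$}\}.
\]
The walls are \emph{in general position} if $\nu(Z_{j,s})\le m-1-j-s$
whenever $Z_{j,s}\ne\varnothing$.
\end{definition}

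The empty family of walls is in general position. In cases (a) and (b) this
is the hypothesis. In case (c) it follows from Lemma~\ref{lem:rank}, since
$D(X_1)\subset R_1$ and $n-1\le m-2$.

In case (a) the sets $Z_{j,s}$ are semialgebraic. In cases (b) and (c) each
$X_j$ is the difference of two closed sets, and the points that have a
partner on a given wall form a closed set. So the sets $Z_{j,s}$ and
$D(Z_{j,s})$ are $\sigma$-compact.

\begin{lemma}[adding a wall]\label{lem:wall}
Let $W_1,\dots,W_q$ be in general position, and let $A\subset O\subset X$
with $A$ compact and $O$ open. Then there is an open set $U$ such that
$A\subset U\subset\overline U\subset O$ and the walls
$W_1,\dots,W_q,\partial U$ are in general position.
\end{lemma}

\begin{proof}
If $A$ is empty, take $U=\varnothing$. Otherwise, for a candidate $U$ write
$Z^*=\{x\in Z:D(x)\cap\partial U\ne\varnothing\}$. Adding the wall
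$\partial U$ leaves $Z_{j,0}$ unchanged and replaces $Z_{j,s}$ by
$Z_{j,s}\cup Z_{j,s-1}^*$ for $s\ge1$. It is therefore enough to arrange
that
\begin{equation}\label{eq:drop}
 \nu(Z^*)<\nu(Z)
\end{equation}
for each of the finitely many nonempty sets $Z=Z_{j,s}$.

\emph{Case (a).} Choose $\varepsilon>0$ so that all points of $X$ at
distance at most $2\varepsilon$ from $A$ lie in $O$. Let $A_0\subset A$ be a
finite $\varepsilon$-net of $A$, and put
\[
 U=\{y\in X:\ \dist(y,A_0)<t\},\qquad \varepsilon<t<2\varepsilon .
\]
Then $U$ is semialgebraic and $A\subset U\subset\overline U\subset O$. The
set $\Gamma=\{(x,y):x\in Z,\ y\in D(x)\}$ projects onto $Z$ with finite
fibres, so $\dim\Gamma=\dim Z$ by (S3). By (S4), for all but finitely many
$t$ the subset of $\Gamma$ on which $\dist(y,A_0)=t$ has smaller dimension.
Its projection contains $Z^*$. Hence one value of $t$
gives~\eqref{eq:drop} for all $Z$.

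\emph{Case (b).} Cover $X$ by finitely many compact sets $B_p\subset X$ of
diameter less than $\delta$. No point has two partners in the same $B_p$.
Hence the pairs of partners in $B_p\times B_{p'}$ form the graph of a
homeomorphism between two compact sets. We obtain finitely many embeddings
$\varphi\colon P_\varphi\to X$, with $P_\varphi\subset X$ compact, such that
$D(x)$ consists of the values $\varphi(x)$ that are defined. Apply
Lemma~\ref{lem:separation} to all nonempty sets
$T=\varphi(Z\cap P_\varphi)$. Each has dimension at most $\dim Z$, and $Z^*$
is the finite union of the $\sigma$-compact sets
$\varphi^{-1}(T\cap\partial U)$. This gives~\eqref{eq:drop}.

\emph{Case (c).} Every point of $Z$ has exactly one partner, so
$D(Z^*)=D(Z)\cap\partial U$. Apply Lemma~\ref{lem:separation} to the sets
$D(Z)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:extension}}

\begin{proof}
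We construct open sets $U_1,U_2,\dots$ one after another, keeping their
boundaries in general position. The compact sets
\[
 Q_i=\overline{U_i}\setminus(U_1\cup\dots\cup U_{i-1})
\]
are called \emph{cells}; at every stage they cover the union of the sets
$U_i$. Each cell receives a colour from $\{1,\dots,m\}$. We keep the
colouring \emph{proper}, which means that the union of the cells of one
colour contains no pair of partners.

\emph{Step 1: covering $F$.} Write $F=F_1\cup\dots\cup F_m$ with closed sets
$F_c$ of diameter less than one. Choose open sets $O_c\supset F_c$ of
diameter less than one. For $c=1,\dots,m$ in turn, apply
Lemma~\ref{lem:wall} to $F_c\subset O_c$, and give the new cell the colour
$c$. The colouring is proper.

The set $X\setminus(U_1\cup\dots\cup U_m)$ is compact and disjoint from $F$.
Write it as a finite union of compact sets of diameter less than one, which
we call \emph{pieces}.

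\emph{Step 2: some colour is always free.} We claim that, at any stage, the
set $D(x)$ meets at most $m-1$ cells for every $x\in X\setminus F$. Let
$j=|D(x)|$; we may assume that $j\ge1$. Let $s$ be the number of indices $i$
with $D(x)\cap\partial U_i\ne\varnothing$. Then $x\in Z_{j,s}$, so
$\nu(Z_{j,s})\ge0$, and general position gives $j+s\le m-1$.

Suppose that a partner $y$ of $x$ lies in $Q_i$. Either $y\in\partial U_i$,
or $i$ is the least index with $y\in U_i$. The first alternative accounts
for at most $s$ indices and the second for at most $j$. The claim follows.

\emph{Step 3: covering a piece.} Let $P$ be a piece, and let $O\supset P$ be
an open set of diameter less than one. Let $V_c$ be the set of points of $X$
that have no partner in the cells of colour $c$ constructed so far. This set
is open because the cells are compact. By Step~2 the sets $V_1,\dots,V_m$
cover $P$. Hence $P=A_1\cup\dots\cup A_m$ with compact sets
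$A_c\subset V_c$.

For $c=1,\dots,m$ in turn, apply Lemma~\ref{lem:wall} to
$A_c\subset V_c\cap O$, and give the new cell the colour $c$. This cell lies
in $O$, so it contains no pair of partners. It also lies in $V_c$, so it has
no partner in an earlier cell of colour $c$. The colouring remains proper,
and $P$ is now covered.

After Step~3 has been carried out for every piece, finitely many cells cover
$X$. The cells of each colour form a compact set without a pair of partners.
Hence $\chi(X)\le m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}: a counterexample of least
dimension}\label{sec:reduction}

A point of a semialgebraic set may have a continuum of inessential partners,
so Proposition~\ref{prop:extension}(a) need not apply directly. Nor can
these partners simply be deleted, since the rest of the set need not be
closed. Both difficulties disappear if we argue by minimality of dimension.

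\subsection{Points with many essential partners}

\begin{proposition}\label{prop:minimal}
Let $X\subset\R^n$ be a compact semialgebraic set of diameter one, and let
$m$ be an integer with $n+1\le m<b(X)$. Among the compact semialgebraic sets
$Y\subset X$ with $\chi(Y)>m$, choose one of least dimension $d$. Then
$d\le n-1$ and
\[
 \dim\bigl(Y\cap E_{m-d}(X)\bigr)=d .
\]
\end{proposition}

\begin{proof}
The word ``essential'' will always refer to $X$. By Carath\'eodory's
theorem, combinations of at most $n$ vectors suffice in its definition. So
all sets below are semialgebraic by (S1).

\emph{Step 1: the bound on $d$.} The points of $Y$ that have a partner in
$Y$ form a compact set $Y_0\subset R_1$.
Proposition~\ref{prop:extension}(c), applied to $Y_0\subset Y$, shows that
$\chi(Y_0)>m$. By minimality and Lemma~\ref{lem:rank},
$d\le\dim Y_0\le n-1$. Put $j=m-d\ge2$.

\emph{Step 2: removing most inessential partners.} Let $L$ be the set of all
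$y\in X$ that are an inessential partner of some point. By
Lemma~\ref{lem:leaf}, each $y\in L$ has a unique partner $\pi(y)$ in $X$.
Put
\[
 Y'=\overline{Y\setminus L}.
\]
Since $Y\setminus Y'\subset L$, Proposition~\ref{prop:extension}(c) gives
$\chi(Y')>m$. In particular $Y\setminus L$ is nonempty. We have
$L\cap Y'=\overline{Y\setminus L}\setminus(Y\setminus L)$, so (S2) and (S3)
show that the set $B=\pi(L\cap Y')$ has dimension less than $d$.

\emph{Step 3: colouring the rest.} Suppose that $\dim(Y\cap E_j)<d$, and put
\[
 F=\overline{Y'\cap(B\cup E_j)}.
\]
Then $F\subset Y'$ and $\dim F<d$, so $\chi(F)\le m$ by the choice of $Y$.
Let $x\in Y'\setminus F$. Since $x\notin B$, no partner of $x$ in $Y'$
belongs to $L$, and all these partners are essential at $x$. Since
$x\notin E_j$, there are at most $j-1$ of them.

Consider the set of points of $Y'\setminus F$ with at least $i$ partners in
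$Y'$. It is empty for $i\ge j$, and for $i\le j-1$ its dimension is at most
$d=m-j\le m-1-i$. Proposition~\ref{prop:extension}(a), applied to
$F\subset Y'$, gives $\chi(Y')\le m$. This contradicts Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}
Take $m=b(X)-1$, let $Y$ and $d$ be as in Proposition~\ref{prop:minimal},
and put $j=m-d$. Since $m<\chi(Y)\le\chi(X)=m+1$, the set $Y$ has diameter
one and $b(Y)=b(X)$.

The essential diameters at a point of $E_j\setminus S(X)$ are independent,
so $E_j\setminus S(X)\subset R_j$. By Lemma~\ref{lem:rank} this
semialgebraic set is empty or has dimension at most $n-j$, and
$n-j<m-j=d$. On the other hand, $\dim E_j\ge d$ by
Proposition~\ref{prop:minimal}. Hence $\dim S(X)\ge d$.

Finally, Lemma~\ref{lem:rank} gives $S(X)\subset E_4\subset R_3$, and so
$\dim S(X)\le n-3$. If $S(X)$ is finite, then $d=0$, and $Y$ is finite
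by~(S1).
\end{proof}

\section{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:cases}: sets
with few essential diameters}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $m=n+1+k$. Lemma~\ref{lem:rank} for $j\le3$ and the
hypothesis~\eqref{eq:criterion} for $j\ge4$ give
\begin{equation}\label{eq:allj}
 \dim E_j\le m-1-j\qquad\text{for every } j\ge1 .
\end{equation}

\emph{The semialgebraic case.} If $b(X)>m$, then
Proposition~\ref{prop:minimal} provides $d$ with $0\le d\le n-1$ and
$\dim E_{m-d}\ge d$. This contradicts~\eqref{eq:allj}.

\emph{The case of separated diameters.} Let $\delta$ be the separation
constant, and let $F$ be the set of points of $X$ with at least two
partners. Such a point has two essential partners, so $F$ is also the set of
points with two partners at distance at least $\delta$ from each other.
Hence $F$ is closed.

By Lemma~\ref{lem:leaf}, a partner of $x$ that lies in $F$ is essential at
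$x$. It follows that distinct partners of $x$ in $F$ are at distance at
least $\delta$, and that the points with at least $j$ partners in $F$ belong
to $E_j$. By~\eqref{eq:allj} we may apply
Proposition~\ref{prop:extension}(b) to the set $F$ and its empty subset.
This gives $\chi(F)\le m$. Proposition~\ref{prop:extension}(c), applied to
$F\subset X$, now gives $\chi(X)\le m$.

For the last assertion, note that $S(X)=\varnothing$ implies
$E_j\subset R_j$ for every $j$, and use Lemma~\ref{lem:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
In each case we show that $S(X)=\varnothing$ and apply
Theorem~\ref{thm:criterion}. In case (i) this follows from
$S(X)\subset E_4$.

By~\eqref{eq:normal}, the cone $C(x)$ lies in the normal cone of a convex
body $X$ at $x$. So in case (ii) we have $R_3=\varnothing$, and hence
$S(X)=\varnothing$. If two convex bodies have a common interior point, each
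normal cone of their intersection is the sum of their normal cones. For
smooth bodies this sum has dimension at most two.

If $X$ has constant width one, then $x-u\in X$ for every outer unit normal
$u$ at a boundary point $x$; see~\cite{BMS}. Hence $C(x)$ is the whole
normal cone. In case (iii) its extreme rays, and with them the essential
diameters, are linearly independent.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[one more diameter]
For semialgebraic sets, condition~\eqref{eq:criterion} with $j=m=n+1+k$ can
be relaxed: it is enough that $E_m$ be finite. Indeed, if $b(X)>m$, the
remaining conditions force $d=0$ in Proposition~\ref{prop:minimal}. The set
$Y'=Y\setminus L$ from its proof is then finite, and its diameter graph has
maximum degree at most $m$ because $E_{m+1}=\varnothing$. This graph has no
clique of size $m+1\ge n+2$, so Brooks' theorem~\cite{Brooks} colours it
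with $m$ colours, a contradiction. For example, a compact semialgebraic set
in $\R^4$ splits into five parts of smaller diameter if no point has more
than five essential partners and only finitely many points have more than
three.
\end{remark}

\paragraph{The nine-dimensional counterexample.} The set $Y$ in
Theorem~\ref{thm:reduction} cannot always be taken finite. In the
counterexample of~\cite{OpenAI} the points are lines in $\R^4$, and partners
are orthogonal lines. Given finitely many lines, choose an orthonormal basis
in which none of them lies in a coordinate hyperplane. Sorting the lines by
the pair of opposite orthants through which they pass gives eight classes
without orthogonal pairs. So no finite subset is a counterexample.

The convex hull of this counterexample consists of the positive semidefinite
$4\times4$ matrices of trace one, and its normal cones have dimension at
most six. Hence ``two'' cannot be replaced by ``six'' in
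Theorem~\ref{thm:cases}(ii). We do not know whether it can be replaced by
three, four or five.

\paragraph{Dimension four.} Arcs of points with four essential partners do
occur in $\R^4$, so counting dimensions does not by itself reduce the
problem to finite sets. Let $T\subset\R^2$ be the vertex set of an
equilateral triangle of side one centred at the origin, and put
\[
 X=\{(a\cos t,\ a'\sin t):\ a,a'\in T,\ 0\le t\le\pi/2\}.
\]
The squared distance between points with parameters $t$ and $t'$ is at most
$(2+\cos(t-t'))/3$, and every point with $0<t<\pi/2$ has four essential
partners. In view of Theorem~\ref{thm:reduction}, a proof of Borsuk's
conjecture for semialgebraic sets in $\R^4$ has to deal only with finite
sets and with one-parameter families of points whose essential diameters are
linearly dependent.

\begin{thebibliography}{99}
\small

\bibitem{AK} R.~D.~Anderson and V.~L.~Klee, Convex functions and upper
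semi-continuous collections, \emph{Duke Math. J.} \textbf{19} (1952),
349--357.

\bibitem{ABPR} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, Borsuk
number in four dimensions is at most seven, preprint (2026),
arXiv:2610.39078.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic
Geometry}, Springer, Berlin, 1998.

\bibitem{BMS} V.~Boltyanski, H.~Martini and P.~S.~Soltan, \emph{Excursions
into Combinatorial Geometry}, Springer, Berlin, 1997.

\bibitem{Borsuk} K.~Borsuk, Drei S\"atze \"uber die $n$-dimensionale
euklidische Sph\"are, \emph{Fund. Math.} \textbf{20} (1933), 177--190.

\bibitem{Brooks} R.~L.~Brooks, On colouring the nodes of a network,
\emph{Proc. Cambridge Philos. Soc.} \textbf{37} (1941), 194--197.

\bibitem{Chalmers} L.~R.~Chalmers, The four-dimensional Borsuk number is
five or six, preprint (2026),
\url{https://www.preprints.org/manuscript/202611.0339}.

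\bibitem{CK} S.~Lj.~\v{C}uki\'c and D.~N.~Kozlov, Higher connectivity of
graph coloring complexes, \emph{Int. Math. Res. Not.} (2005), no.~25,
1543--1562.

\bibitem{Dekster} B.~V.~Dekster, The Borsuk conjecture holds for convex
bodies with a belt of regular points, \emph{Geom. Dedicata} \textbf{45}
(1993), 301--306.

\bibitem{Eggleston} H.~G.~Eggleston, Covering a three-dimensional set with
sets of smaller diameter, \emph{J. London Math. Soc.} \textbf{30} (1955),
11--24.

\bibitem{Glazyrin} A.~Glazyrin, Lower bounds for Borsuk numbers from complex
and quaternionic projective caps, preprint (2026), arXiv:2612.36563.

\bibitem{Grinsztajn} M.~Grinsztajn, A 63-dimensional counterexample to
Borsuk's conjecture, preprint (2026),
\url{https://github.com/maaxgrin/borsuk-63-counterexample}.

\bibitem{Hadwiger} H.~Hadwiger, \"Uberdeckung einer Menge durch Mengen
kleineren Durchmessers, \emph{Comment. Math. Helv.} \textbf{18} (1945/46),
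73--75; addendum, \textbf{19} (1946/47), 72--73.

\bibitem{HR} A.~Heppes and P.~R\'ev\'esz, Zum Borsukschen
Zerteilungsproblem, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{7} (1956),
159--162.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton
University Press, Princeton, NJ, 1941.

\bibitem{KK} J.~Kahn and G.~Kalai, A counterexample to Borsuk's conjecture,
\emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{29} (1993), 60--62.

\bibitem{Kalai} G.~Kalai, Some old and new problems in combinatorial
geometry I: around Borsuk's problem, in \emph{Surveys in Combinatorics
2015}, Cambridge University Press, 2015, 147--174.

\bibitem{OpenAI} OpenAI, A nine-dimensional counterexample to Borsuk's
covering assertion, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Tolmachev} A.~Tolmachev, Novel upper bounds for Borsuk numbers from
contact points and spherical partitions, preprint (2026), arXiv:2611.16775.

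\bibitem{TV} A.~Tolmachev and V.~Voronov, Reducing the upper bound for the
Borsuk number in $\R^4$ to $8$, preprint (2026), arXiv:2605.19068.

\end{thebibliography}
\end{document}
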